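\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\both}{\leftrightarrow}

\title{Meyniel's condition with one exceptional pair\\ or one exceptional vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darbinyan proved Manoussakis' conjecture that a 2-strong digraph of order $n$ is Hamiltonian if any two distinct pairs of non-adjacent vertices have total degree at least $4n-3$. We show that it is enough for all non-adjacent pairs but one to have degree sum at least $2n-1$, apart from the spanning subdigraphs of one digraph of order six. We also prove that a strong digraph is Hamiltonian if Meyniel's condition holds for all pairs avoiding a vertex $z$, and $z$ lies on four cycles that pairwise meet only in $z$. Three cycles do not suffice. Consequently, Thomassen's 1980 conjecture on strongly Hamiltonian-connected 4-strong digraphs is true for 5-strong digraphs.
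\end{abstract}

\section{Introduction}

All digraphs here are finite and have no loops or parallel arcs, and all paths and cycles are directed. We study how far the hypothesis of the following classical theorem may fail.

\begin{theorem}[Meyniel \cite{Me}]\label{meyniel}
A strong digraph of order $n\ge2$ is Hamiltonian if $d(x)+d(y)\ge 2n-1$ for every pair of non-adjacent vertices $x,y$.
\end{theorem}

\begin{definition}
A pair $\{x,y\}$ of non-adjacent vertices in a digraph of order $n$ is \emph{deficient} if $d(x)+d(y)\le 2n-2$. The digraph satisfies \emph{condition $(M_z)$} if every deficient pair contains the vertex $z$.
\end{definition}

The next theorem was conjectured by Manoussakis \cite{Ma}.

\begin{theorem}[Darbinyan \cite{D20}]\label{source}
Let $D$ be a 2-strong digraph of order $n\ge3$. If $d(x)+d(y)+d(u)+d(v)\ge4n-3$ for any two distinct pairs $\{x,y\}$, $\{u,v\}$ of non-adjacent vertices, then $D$ is Hamiltonian.
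\end{theorem}

This hypothesis allows one deficient pair, but every other non-adjacent pair has to compensate for it. If the deficient pair has degree sum $2n-2-k$, all the others need at least $2n-1+k$.

The weaker condition $(M_z)$ is connected with the following conjecture; see also \cite[Conjecture 1.6.8]{BeT}.

\begin{conjecture}[Thomassen \cite{T}]\label{conj}
A 4-strong digraph of order $n$ is strongly Hamiltonian-connected if $d(x)+d(y)\ge2n+1$ for every pair of non-adjacent vertices $x,y$.
\end{conjecture}

Thomassen \cite{T} proved this for semicomplete digraphs. He showed that a 2-strong semicomplete digraph has a Hamiltonian $(u,v)$-path whenever it has three internally disjoint $(u,v)$-paths of length at least two.

Darbinyan \cite{D90} reduced Conjecture \ref{conj} to the Hamiltonicity of 3-strong digraphs satisfying $(M_z)$. He proved that a strong digraph satisfying $(M_z)$ has a cycle of length at least $n-1$, and that a 2-strong one need not be Hamiltonian. He also asked whether \emph{any} fixed connectivity forces a Hamiltonian cycle when $n-1$ vertices have degree at least $n$, or forces strong Hamiltonian-connectedness when the minimum degree is at least $n+1$ \cite[Problems 2 and 3]{D90}. The most recent result that we know of restricts the degree of the exceptional vertex.

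\begin{theorem}[Darbinyan \cite{D24}]
Let $k\ge0$. A 2-strong digraph of order $n\ge9$ is Hamiltonian if one vertex has degree at least $n-k-4$ and all the others have degree at least $n+k$.
\end{theorem}

Our first result removes the compensation from Theorem \ref{source}.

\begin{definition}
The digraph $D_6$ has vertices $y,z,a,b,c,c'$. Its arcs are all the arcs on $\{a,b,c,c'\}$ except $cc'$, together with $ya$, $ay$, $zb$, $bz$, $yc$, $zc$, $c'y$ and $c'z$.
\end{definition}

\begin{theorem}\label{pair}
Let $D$ be a 2-strong digraph with at most one deficient pair. Then $D$ is Hamiltonian if and only if it is not isomorphic to a spanning subdigraph of $D_6$.
\end{theorem}

In a spanning subdigraph of $D_6$, the non-adjacent pairs $\{y,z\}$ and $\{y,b\}$ have total degree at most $20=4n-4$. So Theorem \ref{pair} implies Theorem \ref{source}, which our proof does not use.

Our second result allows any number of deficient pairs at one vertex.

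\begin{theorem}\label{vertex}
Let $D$ be a strong digraph satisfying $(M_z)$. If $z$ lies on four cycles that pairwise meet only in $z$, then $D$ is Hamiltonian.
\end{theorem}

For every $n\ge8$, the theorem is false with three cycles in place of four (Example \ref{three}). It has the following consequences, which answer both existence questions of \cite{D90}.

\begin{corollary}\label{cor4}
Every 4-strong digraph satisfying $(M_z)$ is Hamiltonian.
\end{corollary}

\begin{corollary}\label{cor5}
Let $D$ be a digraph of order $n$ in which $d(x)+d(y)\ge2n+1$ for every pair of non-adjacent vertices $x,y$.
\begin{itemize}
\item[(a)] If $D$ is 5-strong, then it is strongly Hamiltonian-connected.
\item[(b)] If $D$ is 4-strong, then it has a Hamiltonian $(u,v)$-path for all distinct $u,v$ with $uv\notin A(D)$.
\end{itemize}
\end{corollary}

We do not prove Conjecture \ref{conj} in full. What remains is the case in which $uv$ is an arc and there are three, but not four, internally disjoint $(u,v)$-paths of length at least two. A second question is left by Theorem \ref{pair} and Example \ref{threepairs}, which shows that three deficient pairs are too many.

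\begin{problem}
Is every sufficiently large 2-strong digraph with exactly two deficient pairs Hamiltonian?
\end{problem}

\section{Terminology and notation}

We follow \cite{BG} for standard terms. We write $x\to y$ if $xy\in A(D)$, and $x\both y$ if $x\to y$ and $y\to x$. Put $[xy]=1$ if $x\to y$, and $[xy]=0$ otherwise. The number of arcs between $x$ and a set $X$, in both directions, is $d(x,X)$, and $d(x)=d(x,V(D))$. The subdigraph induced by $X$ is $D\langle X\rangle$.

A cycle has at least two vertices, while a path may have only one. We often identify a path or cycle $R$ with its vertex set, and write $R[x,y]$ for its subpath from $x$ to $y$. A \emph{2-path between $x$ and $y$} is a path $xvy$ or $yvx$. A digraph is \emph{strongly Hamiltonian-connected} if it has a Hamiltonian $(u,v)$-path for all distinct $u,v$.

For distinct vertices $x,v$ put $w(x,v)=[xv]+[vx]-1$, and let $w(x,X)=\sum_{v\in X\setminus\{x\}}w(x,v)$. Thus $d(x)=n-1+w(x,V(D))$, where $n$ is the order of $D$. For non-adjacent $x,y$ put
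\[
\sigma_{xy}(X)=\sum_{v\in X\setminus\{x,y\}}\bigl(w(x,v)+w(y,v)\bigr).
\]
Then $d(x)+d(y)=2n-4+\sigma_{xy}(V(D))$, so
\begin{equation}\label{def}
\{x,y\}\text{ is not deficient if and only if }\sigma_{xy}(V(D))\ge3.
\end{equation}
The term of $v$ equals $([xv]+[vy]-1)+([yv]+[vx]-1)$. Hence
\begin{equation}\label{two}
\text{at least $\sigma_{xy}(X)$ 2-paths between $x$ and $y$ have their middle vertex in $X$.}
\end{equation}

\section{Auxiliary known results}

Besides Menger's theorem, we use the following extension of Theorem \ref{meyniel}.

\begin{theorem}[Berman and Liu \cite{BL}]\label{BL}
Let $D$ be a strong digraph of order at least two. If $X\subseteq V(D)$ contains no deficient pair, then some cycle of $D$ contains $X$.
\end{theorem}

A vertex $x$ can be \emph{inserted} into a path or cycle if $u\to x\to v$ for one of its arcs $uv$. Summing $[ux]+[xv]\le1$ over the arcs gives the next standard bound.

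\begin{lemma}[see Bondy and Thomassen \cite{BT}]\label{ins}
Let $P$ be a $(q,p)$-path. If $x\notin P$ cannot be inserted into $P$, then $d(x,P)\le|P|-1+[xq]+[px]$.
\end{lemma}

\section{Preliminaries}

An \emph{ear} of a cycle $C$ is a path from a vertex $p\in C$ to a vertex $q\in C$ that has at least one inner vertex and no inner vertex on $C$. We allow $p=q$, in which case the ear is a cycle. The \emph{gap} of the ear is the set of vertices met strictly between $p$ and $q$ when $C$ is followed from $p$. For $p=q$ the gap is $C\setminus\{p\}$.

The first lemma is a version of the bypass argument of Bondy and Thomassen \cite{BT}, with a prescribed vertex on the bypass; compare \cite{BL}.

\begin{lemma}\label{ear}
Let $C$ be a cycle in a digraph $D$, and let $y$ be an inner vertex of an ear of $C$ with gap $G_0$. Then some cycle contains $y$ and all vertices of $C$, except possibly vertices $g\in G_0$ for which $\{y,g\}$ is deficient.
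\end{lemma}

\begin{proof}
Among the ears through $y$ with gap contained in $G_0$, choose one with the smallest gap $G$ and, subject to this, the shortest. Call it $R$, and let it run from $p$ to $q$. If $G=\emptyset$ we are done, so assume $G\ne\emptyset$. By the choice of $G$, the vertex $y$ cannot be inserted into $C$ and has no neighbour in $G$.

Let $P$ be the $(q,p)$-path $C-G$. Insert vertices of $G$ into it, one at a time, for as long as possible. Let $P'$ be the resulting path and let $G'=G\setminus P'$. Since $P'\cup R$ is a cycle, it suffices to show that $\{y,g\}$ is deficient for each $g\in G'$.

Put $\alpha=1$ if some inner vertex of $R$ precedes $y$, and $\alpha=0$ otherwise. Define $\beta$ likewise for inner vertices following $y$. As $R$ is shortest, $[py]\le1-\alpha$ and $[yq]\le1-\beta$. Lemma \ref{ins} gives
\[
d(y,C)\le|C|-|G|+1-\alpha-\beta,\qquad
d(g,C)\le|P'|+1+2(|G'|-1)\le|C|+|G|-1.
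\]
Now let $v\notin C\cup\{y\}$. If $v\notin R$, then neither $gvy$ nor $yvg$ is a path, since either would give a smaller gap. If $v$ precedes $y$ on $R$, then $[gv]=0$ for the same reason, and $[vy]=0$ unless $v$ is the predecessor of $y$. Symmetrically, if $v$ follows $y$ on $R$, then $[vg]=0$, and $[yv]=0$ unless $v$ is the successor of $y$. So these vertices $v$ contribute at most $2(n-|C|-1)+\alpha+\beta$ to $d(y)+d(g)$. Adding the three bounds gives $d(y)+d(g)\le2n-2$.
\end{proof}

For the rest of this section, $D$ is a strong digraph of order $n\ge2$ satisfying $(M_z)$. Let $X\subseteq V(D)\setminus\{z\}$.
\begin{itemize}
\item $X$ is \emph{cyclable} if some cycle contains $X\cup\{z\}$.
\item A vertex $y\notin X\cup\{z\}$ is \emph{light on $X$} if it is not adjacent to $z$ and $y\both x$ for at most one $x\in X$. In that case $w(y,X)\le1$ and $w(y,X\cup\{z\})\le0$.
\item An ordering of $X$ is \emph{admissible} if each vertex has $z$ or an earlier vertex as an in-neighbour, and has $z$ or a later vertex as an out-neighbour.
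\end{itemize}

\begin{lemma}\label{light}
Let $X\subseteq X'\subseteq V(D)\setminus\{z\}$. If $X$ is cyclable and $X'$ is not, then some vertex of $X'\setminus X$ is light on $X$.
\end{lemma}

\begin{proof}
Let $C$ be a longest cycle containing $X\cup\{z\}$, and take $y\in X'\setminus C$. By Lemma \ref{ear} and $(M_z)$, every ear of $C$ has $z$ in its gap. If $z\to y$, then this arc and a shortest path from $y$ to $C$ form an ear that starts at $z$, which is impossible. Similarly $y\to z$ is impossible. If $y\both x$ and $y\both x'$ for distinct $x,x'\in X$, then the ears $xyx'$ and $x'yx$ have disjoint gaps, which is impossible too.
\end{proof}

The semicomplete case of the next lemma is an ingredient of Thomassen's proof in \cite{T}.

\begin{lemma}\label{dag}
Every set with an admissible ordering is cyclable.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_m$ be an admissible ordering, put $V_i=\{v_1,\dots,v_i\}$, and suppose that $V_m$ is not cyclable. For $j=m,m-1,\dots,1$ in turn, discard $v_j$ if the set that remains is still not cyclable. The final set $S$ is not cyclable, so it is non-empty. By Lemma \ref{light}, each $v_j\in S$ is light on $V_{j-1}$.

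Put $S_i=S\setminus V_i$. Obtain $D_i$ from $D-V_i$ by adding the arc $zv$ for every remaining vertex $v\ne z$ that has an in-neighbour in $V_i$. In particular $D_0=D$.

Let $y\in S_i$. If $y$ has an in-neighbour in $V_i$, then $w_{D_i}(y,z)=0\ge w_D(y,V_i\cup\{z\})$. Otherwise $w_{D_i}(y,z)=-1\ge w_D(y,V_i\cup\{z\})$. In both cases $d_{D_i}(y)-|V(D_i)|\ge d_D(y)-n$. Hence $S_i$ contains no deficient pair of $D_i$.

We show by downward induction that $D_i$ has a cycle through $S_i\cup\{z\}$ whenever $S_i\ne\emptyset$. For $i=0$ this is a contradiction.

By admissibility, $D_{i-1}$ contains a cycle $R_i$ that starts with $zv_i$ and returns to $z$ through vertices $v_j$ of increasing index. If $v_j$ is the last vertex of $S$, then $R_j$ starts the induction at $i=j-1$.

Now let $C$ be a cycle of $D_i$ through $S_i\cup\{z\}$, where $i\ge1$. If the arc $zv$ of $C$ is not in $D_{i-1}$, replace it by the path $zv_iv$. This makes $C$ a cycle of $D_{i-1}$. We are done unless $v_i\in S\setminus C$. In that case an initial part of $R_i$ is an ear of $C$ that starts at $z$ and contains $v_i$. Since $S_{i-1}$ contains no deficient pair of $D_{i-1}$, Lemma \ref{ear} gives a cycle of $D_{i-1}$ through $S_{i-1}\cup\{z\}$.
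\end{proof}

\begin{lemma}\label{rest}
Suppose that $D$ is not Hamiltonian and that $W$ has an admissible ordering. Let $U=V(D)\setminus(W\cup\{z\})$, and let $L$ be the set of vertices of $U$ that are light on $W$.
\begin{itemize}
\item[(a)] $W\cup L$ is not cyclable, and $L\ne\emptyset$.
\item[(b)] Of any two vertices of $L$, one reaches the other in $D\langle U\rangle$.
\item[(c)] If every vertex of $L$ reaches an in-neighbour of $z$ in $D\langle U\rangle$, then $|L|=1$ or some cycle of $D\langle U\rangle$ contains $L$.
\end{itemize}
\end{lemma}

\begin{proof}
If $W\cup L$ were cyclable, Lemma \ref{light} with $X'=V(D)\setminus\{z\}$ would give a vertex of $U\setminus L$ that is light on $W$. Since $W$ is cyclable by Lemma \ref{dag}, (a) follows.

For non-adjacent $y,y'\in L$ we have $\sigma_{yy'}(W\cup\{z\})\le0$, so $\sigma_{yy'}(U)\ge3$ by \eqref{def}. Now \eqref{two} gives (b).

By (b), there are $y_1,y_2\in L$ such that, in $D\langle U\rangle$, $y_1$ reaches every vertex of $L$ and every vertex of $L$ reaches $y_2$. If $y_2$ reaches $y_1$ there, put $F=D\langle U\rangle$. Otherwise choose $u,u'\in U$ as follows. The vertex $u$ has an in-neighbour in $W\cup\{z\}$ and reaches $y_1$ in $D\langle U\rangle$; it exists because $D$ is strong. The vertex $u'$ is an in-neighbour of $z$ reachable from $y_2$ in $D\langle U\rangle$. Then $u\ne u'$, and we put $F=D\langle U\rangle+u'u$.

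In both cases $L$ lies in one strong component $F'$ of $F$. No vertex of $U\setminus V(F')$ forms a 2-cycle with a vertex of $L$. So $\sigma_{yy'}(V(F'))\ge\sigma_{yy'}(U)\ge3$ for non-adjacent $y,y'\in L$, and the added arc cannot decrease this sum. By \eqref{def}, applied to $F'$, the set $L$ contains no deficient pair of $F'$. If $|L|\ge2$, Theorem \ref{BL} gives a cycle of $F'$ through $L$.

In the first case this proves (c). In the second case the cycle must use $u'u$, so $D\langle U\rangle$ has a $(u,u')$-path through $L$. Appending this path to an admissible ordering of $W$ gives an admissible ordering. By Lemma \ref{dag}, this contradicts (a).
\end{proof}

\section{Proof of Theorem \ref{pair}}

Suppose first that $D_6$ has a Hamiltonian cycle. The successors of $y,z,c$ on it are $a,b,c$ in some order. By symmetry we may assume that it uses $yc$, and hence $zb$ and $ca$. Then it uses neither $ay$ nor $bz$, so it uses both $c'y$ and $c'z$. This is absurd, so no spanning subdigraph of $D_6$ is Hamiltonian.

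Now let $D$ be 2-strong and non-Hamiltonian, with at most one deficient pair. By Theorem \ref{meyniel} it has exactly one, say $\{y,z\}$. For $v\in\{y,z\}$, let $O_v$ and $I_v$ be the sets of out-neighbours and in-neighbours of $v$. We use two symmetries: exchanging $y$ and $z$, and \emph{duality}, which reverses all arcs and also exchanges $y$ and $z$.

\begin{claim}\label{c1}
No cycle contains both $y$ and $z$, and each of $y,z$ lies on at most one 2-cycle.
\end{claim}

\begin{proof}
A longest cycle through $y$ and $z$ would have an ear, as $D$ is strong and not Hamiltonian. Lemma \ref{ear} would then give a longer one. By Theorem \ref{BL}, some cycle contains $V(D)\setminus\{y\}$. So $y$ is light on $V(D)\setminus\{y,z\}$ by Lemma \ref{light}. The same argument applies with $y$ and $z$ exchanged.
\end{proof}

Since $D$ is 2-strong, there is therefore no 2-path between $y$ and $z$; that is, $O_y\cap I_z=O_z\cap I_y=\emptyset$. If $x\notin\{y,z\}$ is not adjacent to $y$, then $\sigma_{xy}(\{z\})=w(x,z)-1$. So \eqref{def} and \eqref{two} show that
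\begin{equation}\label{many}
\text{there are at least $4-w(x,z)$ 2-paths between $x$ and $y$.}
\end{equation}
The same holds with $y$ and $z$ exchanged.

Let $\Gamma$ be the bipartite graph with classes $O_y$ and $I_z$ whose edges are the arcs from $O_y$ to $I_z$. Define $\Gamma'$ in the same way from $O_z$ and $I_y$. By Claim \ref{c1}, every $(z,y)$-path contains an end of every edge of $\Gamma$.

\begin{claim}\label{c2}
A component of $\Gamma$ with at least two edges has at most two vertices in each class, and contains an edge $ab$ with $y\both a\to b\both z$.
\end{claim}

\begin{proof}
Take two internally disjoint $(z,y)$-paths $Q_1,Q_2$ of minimum total length. Neither has a forward chord. Each edge of $\Gamma$ has one end on each path. As the component is connected, we may assume that its vertices in $O_y$ are $a_1,\dots,a_r$, in this order on $Q_1$, and that its vertices in $I_z$ are $b_1,\dots,b_l$, in this order on $Q_2$. By duality we may assume that $l\ge r$, so $l\ge2$.

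There are no edges $a_ib_j$ and $a_{i'}b_{j'}$ with $i<i'$ and $j>j'$, since $Q_1[z,a_i]Q_2[b_j,y]$ would miss the second one. Consequently $a_rb_l$ is an edge. Also, distinct edges $a_ib_j$ have distinct sums $i+j$, so the component has at most $r+l-1$ edges.

Let $j<l$. Then $b_j$ is not adjacent to $y$. If $b_j\to v\to y$, then $v\in\{a_r,b_l\}$, because $Q_2[z,b_j]vy$ must meet the edge $a_rb_l$. So \eqref{many} gives
\begin{equation}\label{deg}
\deg_\Gamma(b_j)\ge4-[zb_j]-[b_ja_r][a_ry]-[b_jb_l][b_ly].
\end{equation}
Here $[zb_j]=0$ unless $j=1$, and $[b_jb_l]=0$ unless $j=l-1$. In particular, $\deg_\Gamma(b_j)\ge2$ for $1<j<l$. Moreover,
\begin{equation}\label{leaf}
b_j\to a_r\to y\quad\text{implies}\quad\deg_\Gamma(b_{j+1})=1,
\end{equation}
because $Q_2[z,b_j]a_ry$ must meet every edge at $b_{j+1}$. Hence $[b_ja_r][a_ry]=0$ and $\deg_\Gamma(b_j)\ge3$ for $j\le l-2$. If $l\ge3$, the component would have at least $3(l-2)+2+1>2l-1$ edges. So $l=2$.

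If $r=1$, then \eqref{deg} forces $z\to b_1$ and $a_1\to y$, and $a_1b_1$ is the required edge.

Let $r=2$. If $b_1$ had degree one, then so would $b_2$, by \eqref{deg} and \eqref{leaf}, and the component would not be connected. So its edges are $a_1b_1$, $a_2b_1$ and $a_2b_2$. We show that $z\to b_1$. By duality also $a_2\to y$, and then $a_2b_1$ is the required edge.

Suppose that $[zb_1]=0$. The dual of \eqref{deg} is
\[
2=\deg_\Gamma(a_2)\ge4-[a_2y]-[zb_1][b_1a_2]-[za_1][a_1a_2],
\]
so $za_1a_2y$ is a path. Let $u$ be the successor of $z$ on $Q_2$; it precedes $b_1$. Every $(y,z)$-path meets $\{a_1,a_2\}$, while $Q_2[u,b_1]z$ does not. So $[yu]=0$, and $y\to v\to u$ is possible only for $v\in\{a_1,a_2\}$. Also $[uy]=0$, since $u\in O_z$. Finally, there is no path $uvy$, since $zuvy$ would miss $a_1b_1$ or $a_2b_2$. Thus there are at most two 2-paths between $u$ and $y$, contrary to \eqref{many}.
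\end{proof}

The claim also applies to $\Gamma'$, with $y$ and $z$ exchanged. In particular, $\Gamma$ and $\Gamma'$ have maximum degree at most two.

\begin{claim}\label{c3}
At least one of $\Gamma$, $\Gamma'$ has a vertex of degree two.
\end{claim}

\begin{proof}
Suppose that all degrees are at most one. A vertex of $O_y\cap I_y$ would be non-adjacent to $z$ and joined to it by at most two 2-paths, contrary to \eqref{many}. Likewise $O_z\cap I_z=\emptyset$. So $O=O_y\cup O_z$ and $I=I_y\cup I_z$ are disjoint.

By \eqref{many}, each vertex of $O_y\setminus O_z$ is joined to $z$ by at least four 2-paths. At most one of them ends at $z$, so the vertex has at least three in-neighbours in $O_z$. By the symmetries, each vertex of $O_z\setminus O_y$ has at least three in-neighbours in $O_y$, and each vertex in only one of $I_y,I_z$ has at least three out-neighbours in the other.

Two internally disjoint $(y,z)$-paths contain two disjoint paths from $O$ to $I$, each meeting $O\cup I$ only in its ends. Extend them by at most one vertex at each end, so that one runs from $O_y$ to $I_z$ and the other from $O_z$ to $I_y$. Each extension has at least three choices, of which at most two are already used. So the paths can be kept disjoint. They give a cycle through $y$ and $z$, contrary to Claim \ref{c1}.
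\end{proof}

By Claims \ref{c2} and \ref{c3}, we may assume that $y\both a\to b\both z$. Put
\[
S=(O_y\cup O_z)\setminus\{a,b\},\qquad T=(I_y\cup I_z)\setminus\{a,b\}.
\]
These sets are disjoint by Claim \ref{c1}. Note that $a\notin O_z\cup I_z$ and $b\notin O_y\cup I_y$.

By \eqref{many} and the degree bound for $\Gamma$, each vertex of $S\setminus O_z$ has at least two in-neighbours in $O_z$, and so has one in $S\cap O_z$. Dually, each vertex of $T\setminus I_y$ has an out-neighbour in $T\cap I_y$. A shortest path from $S$ to $T$ in $D-\{y,z,a,b\}$ would therefore extend to a $(z,y)$-path missing the edge $ab$. So the set $X$ of vertices reachable from $S$ in $D-\{y,z,a,b\}$ is disjoint from $T$, and every arc leaving $X$ ends in $\{a,b\}$.

Suppose that $|S|\ge2$. By Menger's theorem there are two disjoint paths from $S$ to $\{a,b\}$, each meeting $S$ only in its first vertex. Say they run from $u$ to $a$ and from $v$ to $b$. Both lie in $X\cup\{a,b\}$.

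If $u\notin O_z$, then the only possible 2-path from $u$ to $z$ is $ubz$. By \eqref{many}, $u$ then has at least $2-[ub]$ in-neighbours in $O_z\setminus\{b,v\}$. Likewise, if $v\notin O_y$, then $v$ has at least $2-[va]$ in-neighbours in $O_y\setminus\{a,u\}$. None of these in-neighbours lies on the two paths. So we can extend the paths disjointly to start in $O_z$ and $O_y$ respectively, unless $u\notin O_z$, $v\notin O_y$, $u\to b$ and $v\to a$. The extended paths give a cycle through $y$ and $z$, and in the remaining case $yubzvay$ is such a cycle. This contradicts Claim \ref{c1}.

Hence $S=\{c\}$ and, by duality, $T=\{c'\}$, where $[cc']=0$. Since $D$ is 2-strong,
\[
O_y=\{a,c\},\quad O_z=\{b,c\},\quad I_y=\{a,c'\},\quad I_z=\{b,c'\}.
\]
A seventh vertex would be adjacent to neither $y$ nor $z$. By \eqref{many} it would be joined to $y$ by five 2-paths, although $d(y)=4$. So $D$ is a spanning subdigraph of $D_6$. \qed

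\section{Proof of Theorem \ref{vertex}}

As in Thomassen's treatment of the semicomplete case \cite{T}, we fix the given disjoint paths and study the rest of the digraph.

Suppose that $D$ is not Hamiltonian. Deleting $z$ from the four cycles leaves disjoint non-empty paths $P_1,\dots,P_4$, each from an out-neighbour of $z$ to an in-neighbour of $z$. Listing any of these paths one after another gives an admissible ordering.

Let $W_0=P_1\cup\dots\cup P_4$, and define $U_0$ and $L_0$ from $W_0$ as in Lemma \ref{rest}. By parts (a) and (b) of that lemma, some $y_0\in L_0$ is reachable in $D\langle U_0\rangle$ from every vertex of $L_0$. Follow a path from $y_0$ to $z$ until it first leaves $U_0$. Number the paths so that it then enters $P_4\cup\{z\}$.

Put $W=P_1\cup P_2\cup P_3$ and $U=U_0\cup P_4$. A vertex of $U$ that is light on $W$ lies on $P_4$, or forms a 2-cycle with a vertex of $P_4$, or belongs to $L_0$. In each case it reaches an in-neighbour of $z$ in $D\langle U\rangle$. By Lemma \ref{rest}(a) and (c), there is a cycle or a single vertex $Z$ in $D\langle U\rangle$ such that
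\begin{equation}\label{Z}
W\cup Z\text{ is not cyclable, and $D-W$ has a path from $Z$ to $z$.}
\end{equation}

Let $N$ be the set of vertices of $U$ that form a 2-cycle with a vertex of $W$. Choose $Z$ satisfying \eqref{Z}, and a path $T$ from $Z$ to $z$ in $D-W$, so that $|Z\cap N|$ is maximum and, subject to this, $T$ is shortest. Let $u_0$ be the first vertex of $T$. The inner vertices of $T$ lie in $U\setminus Z$.

For $p,q\in W\cup\{z\}$, call $(p,q)$ \emph{compatible} if $p=z$, or $q=z$, or $p$ precedes $q$ in some admissible ordering of $W$. Vertices on different paths $P_i$ are compatible in either order. Suppose that $(p,q)$ is compatible and that $R$ is a path in $D\langle U\rangle$ from an out-neighbour of $p$ to an in-neighbour of $q$. Put $R$ into such an ordering just after $p$, or at the start if $p=z$. Lemma \ref{dag} then shows that
\begin{equation}\label{comp}
W\cup R\text{ is cyclable.}
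\end{equation}

An \emph{entry path} is a path from $W\cup\{z\}$ to $Z$ with all inner vertices in $U\setminus Z$. One exists, since $D$ is strong. Let $e$ be the first vertex after $u_0$ on $Z$ at which an entry path ends; if all entry paths end at $u_0$, let $e=u_0$. Let $J$ be the set of vertices strictly between $u_0$ and $e$ on $Z$, where $J=Z\setminus\{u_0\}$ if $e=u_0$. No entry path ends in $J$. In particular, $J\cap N=\emptyset$.

Let $I$ be the set of first vertices of the entry paths ending at $e$. Call $v\in J$ an \emph{exit} if there is a compatible pair $(p,q)$ with $p\in I$ such that
\begin{itemize}
\item $v\to q$, or
\item $v\to m\to q$ for some $m\in U\setminus Z$ with $m\in N$ or $m\to v$.
\end{itemize}
Let $f$ be the last exit in $J$, or $f=u_0$ if there is none. Put $Y=Z[e,f]$, a single vertex if $e=f$, and put $G=Z\setminus Y$. Then $u_0\in Y$, $G\subseteq J$, and $G$ contains no exit.

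\begin{claim}
$W\cup Y$ is cyclable.
\end{claim}

\begin{proof}
If $f$ is an exit, let $E$ be the path $fq$ or $fmq$ from the definition, and let $F$ be an entry path from the corresponding vertex $p$ to $e$. If $f=u_0$, let $E=T$, and let $F$ be any entry path ending at $e$. If $E$ and $F$ have no common inner vertex, the claim follows from \eqref{comp}.

Otherwise let $m$ be the first inner vertex of $E$ that lies on $F$. Then $Z'=Y\cup E[f,m]\cup F[m,e]$ is a cycle of $D\langle U\rangle$ that contains $u_0$ and $Z\cap N$. If $f$ is an exit, then $m\to f$ is impossible, as no entry path ends in $J$. So $m\in N$, and $|Z'\cap N|>|Z\cap N|$. If $f=u_0$, then $T[m,z]$ is a path from $Z'$ to $z$ that is shorter than $T$. In both cases the choice of $Z$ and $T$ shows that $W\cup Z'$ is cyclable. Hence so is $W\cup Y$.
\end{proof}

By Lemma \ref{light}, some $y\in G$ is light on $W\cup Y$. Fix $p\in I$, and renumber $P_1,P_2,P_3$ so that $p\in P_1\cup\{z\}$. There is no arc from $W\cup\{z\}$ to $G$, because $G\subseteq J$. There is no arc from $G$ to $P_2\cup P_3\cup\{z\}$, because $G$ contains no exit. Choose $x\in P_2$ and $x'\in P_3$, and put
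\[
\tau(X)=\sigma_{xy}(X)+\sigma_{x'y}(X).
\]
By $(M_z)$ and \eqref{def}, $\tau(V(D))\ge6$. The next two claims contradict this.

\begin{claim}
$\tau\bigl(V(D)\setminus(Y\cup P_1)\bigr)\le0$.
\end{claim}

\begin{proof}
The vertices of $G$ are adjacent to neither $x$ nor $x'$, and those of $P_2\cup P_3\cup\{z\}$ are not adjacent to $y$. So their terms are not positive.

Let $m\in U\setminus Z$, and suppose that $w(x,m)+w(y,m)>0$. Then at least three arcs join $m$ to $\{x,y\}$. The arcs $xm$ and $my$ are not both present, since $xmy$ would be an entry path. So $y\to m\to x$, and either $x\to m$ or $m\to y$. This makes $y$ an exit, a contradiction. The same argument applies to $x'$.
\end{proof}

\begin{claim}
$\tau(Y)+\tau(P_1)\le4$.
\end{claim}

\begin{proof}
Call an arc $uv$ a \emph{switch} if $u\to x$ and $x'\to v$, or if $u\to x'$ and $x\to v$. Let $R$ be an $(a,b)$-path that avoids $x,x'$ and has no switch. Summing $[ux]+[x'v]\le1$ and $[ux']+[xv]\le1$ over its arcs gives
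\begin{equation}\label{switch}
w(x,R)+w(x',R)\le[xa]+[x'a]+[bx]+[bx']-2.
\end{equation}
If an arc $uv$ of $Y$ were a switch, then \eqref{comp} applied to $Z[v,u]$ would contradict \eqref{Z}. Since $w(y,Y)\le1$, inequality \eqref{switch} gives
\begin{equation}\label{Y}
\tau(Y)\le[xe]+[x'e]+2.
\end{equation}
If $y$ has no neighbour on $P_1$, then $\tau(P_1)\le0$ and we are done.

So assume that $y$ has a neighbour on $P_1$. All such neighbours are out-neighbours only. Let $q$ and $q'$ be the first and the last of them, and put $Q=P_1[q,q']$. As $y$ is not an exit, neither $(p',q)$ nor $(p',q')$ is compatible for any $p'\in I$. This has two consequences. First, $x,x'\notin I$, so $\tau(Y)\le2$ by \eqref{Y}. Second, $p$ lies on $P_1$, at or after $q'$.

Suppose that an arc $uv$ of $Q$ is a switch, say with $u\to x$ and $x'\to v$. List $P_3$, then the part of $P_1$ from $v$ onwards, then the part of $P_1$ up to $u$, and then $P_2$. This is an admissible ordering of $W$ in which $p$ precedes $q$, a contradiction. So $Q$ has no switch.

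Now $w(y,Q)\le0$, and $y$ has no neighbour in $P_1\setminus Q$. Hence \eqref{switch} gives
\[
\tau(P_1)\le\tau(Q)\le w(x,Q)+w(x',Q)\le2.\qedhere
\]
\end{proof}

Thus $\tau(V(D))\le4$. This contradiction proves Theorem \ref{vertex}. \qed

\begin{proof}[Proof of Corollary \ref{cor4}]
After deleting any three or fewer vertices other than $z$, there is still a cycle through $z$. By Menger's theorem, $D-z$ has four disjoint paths from out-neighbours of $z$ to in-neighbours of $z$. So Theorem \ref{vertex} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor5}]
Let $u,v$ be the prescribed ends. In both cases Menger's theorem gives four internally disjoint $(u,v)$-paths of length at least two. We use the construction of Overbeck-Larisch \cite{O}, as in \cite{D90}. Add to $D-\{u,v\}$ a new vertex $z$, with $z\to x$ whenever $u\to x$, and $x\to z$ whenever $x\to v$.

The new digraph is strong and has order $n-1$. Each old vertex loses at most two arcs, so non-adjacent pairs avoiding $z$ have degree sum at least $2(n-1)-1$. The four paths become four cycles that pairwise meet only in $z$. Theorem \ref{vertex} gives a Hamiltonian cycle, which corresponds to a Hamiltonian $(u,v)$-path of $D$.
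\end{proof}

\section{Sharpness}

The complete bipartite digraphs $K^*_{m,m+1}$ with $m\ge4$ show that the degree sum $2n-1$ cannot be lowered in Theorem \ref{pair} or Theorem \ref{vertex}.

\begin{example}\label{threepairs}
Let $n\ge6$. To a complete digraph $K$ of order $n-3$, add three pairwise non-adjacent vertices. Let each of them dominate all of $K$ and be dominated by the same two vertices of $K$. The result is 2-strong and has only three non-adjacent pairs. It is not Hamiltonian, since the three new vertices have only two in-neighbours in total.
\end{example}

\begin{example}\label{three}
Let $n\ge8$ and $m=n-5$. Take vertices $z,u,x,y,y',v_1,\dots,v_m$, and the following arcs:
\begin{itemize}
\item $v_iv_{i+1}$ for $i<m$, and $v_jv_i$ for $j>i$;
\item all arcs on $\{z,u,x\}$, and $zv_1$, $v_mz$, $yy'$, $yu$, $uy'$;
\item $v_my$, and $yv_i$ for $i<m$;
\item $y'v_1$, and $v_iy'$ for $i>1$;
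\item $uv_1$, and $v_iu$ for $i\ge3$;
\item $xv_1$, $xv_2$, $xv_3$, and $v_ix$ for all $i$.
\end{itemize}
This digraph is strong, and the cycles $zuz$, $zxz$ and $zv_1\dots v_mz$ pairwise meet only in $z$. The non-adjacent pairs avoiding $z$ are $\{x,y\}$, $\{x,y'\}$ and $\{u,v_2\}$. We have $d(x)=n+2$, $d(y)=d(y')=n-3$ and $d(u)=d(v_2)=n$, so $(M_z)$ holds.

A Hamiltonian cycle would use $v_my$ and $y'v_1$, and hence $xzu$ or $uzx$. Deleting $u,z,x$ from it leaves a path $R$ through all the other vertices, containing the arcs $v_my$ and $y'v_1$. Observe that a $(v_i,v_m)$-path avoiding $u,z,x,y$ must contain all of $v_i,\dots,v_m$.

If the cycle contains $xzu$, then $R$ starts with $y'v_1$. So it ends at $y$, which does not dominate $x$. If the cycle contains $uzx$, then $R$ starts at $v_2$ or $v_3$, and visits $v_3,\dots,v_m$ before $y$. It ends at an in-neighbour of $u$, and hence at $y$. Then $v_1$ precedes $v_m$ on $R$, and $R[v_1,v_m]$ contains the first vertex of $R$, which is impossible. So the digraph is not Hamiltonian.
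\end{example}

\end{document}
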